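\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\EE}{\mathbf E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bounds for the least point of maximal order on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
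\subjclass[2020]{Primary 11G05; Secondary 11G20, 11N36, 11R45}

\begin{abstract}
For an elliptic curve $E/\QQ$, let $r(E,p)$ be the least non-negative integer that is the $X$-coordinate of a point of maximal order in $E(\FF_p)$. This is the elliptic analogue of the least primitive root, and character sums bound it by $p^{1/2+\varepsilon}$. We show that $r(E,p)\le g(p)$ for almost all $p$ whenever $g(p)\to\infty$. If $E$ has no rational point of order $2$, then $r(E,p)\le(\log p)^{1+\varepsilon}$ for all but $O(x^{1-\delta})$ primes $p\le x$, and the exponent $1$ is best possible. For the remaining curves we obtain the exponent $2$ or $3$. The same bounds hold for a pair of generators of $E(\FF_p)$. The proofs use the recent zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The least point of maximal order}

Fix a monic cubic $f\in\ZZ[X]$ with distinct roots, and let $E/\QQ$ be the elliptic curve $Y^2=f(X)$. Complex multiplication is allowed. Put $\Delta:=6\,|\operatorname{disc} f|$ and take a prime $p\nmid\Delta$. The group $E(\FF_p)$ is isomorphic to $\ZZ/m_1\ZZ\times\ZZ/m_2\ZZ$ with $m_1\mid m_2$ and $m_2\ge2$. Following Jin and Washington \cite{JW}, let $r(E,p)$ be the least integer $j\ge0$ whose residue is the $X$-coordinate of a point of order $m_2$.

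We will bound a larger quantity. Let $r^*(E,p)$ be the least integer $y\ge0$ with the following property:
\begin{quote}
for every $m\ge2$ and every surjective homomorphism $\psi\colon E(\FF_p)\to\ZZ/m\ZZ$, some point $P\in E(\FF_p)$ with $X(P)\in\{0,1,\dots,y\}$ is sent to a generator.
\end{quote}
Taking for $\psi$ the projection to $\ZZ/m_2\ZZ$, we find a point $P$ of order $m_2$ with $X(P)\le r^*(E,p)$. Hence
\[
r(E,p)\le r^*(E,p)<p.
\]
Such a point generates a direct summand, so $E(\FF_p)/\langle P\rangle$ is cyclic. Applying the definition to this quotient, if it is non-trivial, shows that \emph{$E(\FF_p)$ is generated by at most two points with $X$-coordinates in $\{0,\dots,r^*(E,p)\}$}.

A proportion $\gg 1/\log\log p$ of the elements of $\FF_p$ are $X$-coordinates of points of maximal order. If small integers behave like random residues, then $r(E,p)$ should usually be bounded, and should never exceed $(\log p)^{1+o(1)}$. The bound given by character sums is $p^{1/2+\varepsilon}$.

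\subsection{Upper and lower bounds}

We prove the first of these predictions for every $E$. When $E$ has no rational point of order $2$, we prove the second outside a set of primes with a power saving. Define
\begin{align*}
N_E(x,y)&:=\#\{p\le x: p\nmid\Delta,\ r(E,p)>y\},\\
N^*_E(x,y)&:=\#\{p\le x: p\nmid\Delta,\ r^*(E,p)>y\},
\end{align*}
so that $N_E(x,y)\le N_E^*(x,y)$. Let $\kappa\in\{1,2,3\}$ be the number of irreducible factors of $f$ over $\QQ$. Thus $\kappa=1$ exactly when $E(\QQ)$ has no point of order $2$.

\begin{theorem}\label{T:upper}
Let $E/\QQ$ be as above.
\begin{enumerate}
\item[(i)] For $x\ge3$ and every integer $y$ with $3\le y\le(\log x)^\kappa$, we have
\[
N_E^*(x,y)\ll_f \frac{x}{\log x}\,\exp\Big(-\frac{y^{1/\kappa}}{(\log y)^9}\Big).
\]
\item[(ii)] For every $\varepsilon>0$ there is a $\delta>0$ such that
\[
N_E^*\big(x,(\log x)^{\kappa+\varepsilon}\big)\ll_{f,\varepsilon} x^{1-\delta}.
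\]
\end{enumerate}
\end{theorem}

The next theorem shows how close these bounds are to the truth.

\begin{theorem}\label{T:lower}
There is an absolute constant $c_0>0$ such that, for $x$ sufficiently large in terms of $f$ and every integer $0\le y\le c_0\log x$, we have
\[
N_E(x,y)\gg 8^{-y}\,\frac{x}{\log x}.
\]
\end{theorem}

So when $\kappa=1$, the exponent in Theorem~\ref{T:upper}(i) is correct up to a power of $\log y$, and Theorem~\ref{T:upper}(ii) fails if $(\log x)^{1+\varepsilon}$ is replaced by any function that is $o(\log x)$. We deduce the following in \S\ref{S:cor}.

\begin{corollary}\label{C:main}
Let $E/\QQ$ be as above.
\begin{enumerate}
\item[(i)] Let $g$ be any function with $g(p)\to\infty$. For a set of primes $p$ of density one, $E(\FF_p)$ is generated by at most two points with $X$-coordinates in $[0,g(p)]$, the first of which has maximal order. This is false for every bounded $g$.
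\item[(ii)] For every $\varepsilon>0$ there is a $\delta>0$ such that $r^*(E,p)\le(\log p)^{\kappa+\varepsilon}$ for all but $O_{f,\varepsilon}(x^{1-\delta})$ primes $p\le x$.
\item[(iii)] There is an $\alpha>0$ such that $\sum_{p\le x,\,p\nmid\Delta}r^*(E,p)^\alpha\ll_f x/\log x$.
\end{enumerate}
\end{corollary}

All three statements rely on a zero-free half-plane $\re s>\theta$, with $\theta<1$, common to all Dedekind zeta functions. This was established in preprints of 2026 by Cureton and Thorner and by Liu; see Theorem~\ref{T:zerofree}. The value of $\theta$ does not matter. The Generalized Riemann Hypothesis (GRH) would serve equally well, and to our knowledge the upper bounds are new even under GRH.

\subsection{Earlier work}\label{SS:earlier}

We start with the multiplicative group. Burgess and Elliott \cite{BE} showed that the least primitive root modulo $p$ is $\ll(\log x)^2(\log\log x)^4$ on average over $p\le x$. Under GRH, Shoup \cite{Shoup} showed that it is $\ll(\log p)^6$ for every $p$. These arguments use that a product of small integers is again fairly small. Nothing similar is available for $E$: the sum of two points with small $X$-coordinates need not have a small $X$-coordinate modulo $p$.

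Kohel and Shparlinski \cite{KS} estimated the sums that mix a character of $E(\FF_p)$ with an additive character of the $X$-coordinate, and used them to construct generators of $E(\FF_p)$ deterministically. Their estimates give
\[
r(E,p)\ll_\varepsilon p^{1/2+\varepsilon}
\]
for every $p$. We have found no smaller exponent in the literature, even for a fixed curve and almost all $p$. In the other direction, Jin and Washington \cite{JW} proved that $r(E,p)>0.72\log\log p$ for infinitely many $p$, and under GRH that $r(E,p)>0.36\log p$ for infinitely many $p$. Theorem~\ref{T:lower} comes from their construction together with Theorem~\ref{T:zerofree}.

A related conjecture of Lang and Trotter \cite{LT} predicts how often a fixed rational point generates $E(\FF_p)$. For curves without complex multiplication, Gupta and Murty \cite{GM86} and Akbary, Ghioca and Murty \cite{AGM} obtained results under GRH after replacing the point by a subgroup of $E(\QQ)$ of rank greater than $18$. We make no assumption on $E(\QQ)$. We use instead the points $(j,\sqrt{f(j)})$, which lie over many different quadratic fields.

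\subsection{Overview}

If $r^*(E,p)>y$, then there is a surjection $\psi\colon E(\FF_p)\to\ZZ/m\ZZ$ such that, for each point $P$ with small $X$-coordinate, $\psi(P)$ is divisible by some prime $\ell\mid m$. We treat three ranges of $\ell$ separately. A sieve shows that many points escape all the small primes. The remaining part of $m$ splits into a bounded number of factors, each of which is either a small power of $p$ or a single large prime. One factor must then account for many points. This is rare by the Chebotarev density theorem in the first case, and by a height argument in the second.

In \S\ref{S:Cheb} we state the smoothed form of the Chebotarev density theorem that we need. Its proof, in \S\ref{S:smooth}, follows Zywina \cite[\S7]{Zywina}. In \S\ref{S:points} we choose many integers $j\le y$ whose points have independent division fields. The use of ramified primes for this purpose is due to Dvornicich and Zannier \cite{DZ}, and the height argument is that of Gupta and Murty \cite{GM86}.

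In \S\ref{S:equi} we show that the values of $\psi$ at these points behave like independent random variables. The fields involved have degree exponential in the number of points, but the error term sees this degree only through its logarithm. In effect we work over the fixed field of a subgroup of a Borel subgroup, as Murty, Murty and Saradha \cite{MMS} did for Frobenius traces.

Theorem~\ref{T:upper} is proved in \S\ref{S:upper} and Theorem~\ref{T:lower} in \S\ref{S:lower}. The idea that a few large primes cannot spoil many independent elements comes from the work of Gupta and Murty \cite{GM84} and Heath-Brown \cite{HB} on Artin's conjecture.

\begin{remark}
We do not improve the bound $p^{1/2+\varepsilon}$ for every prime. Nor do we show that the primes with $r(E,p)=j$ have a density for a given $j$; this is a problem about a single point, of the same kind as the conjecture in \cite{LT}. The loss when $\kappa>1$ arises only in Lemma~\ref{L:admissible}.
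\end{remark}

\subsection*{Notation}

The letters $p$, $q$ and $\ell$ denote primes, $\varphi$ is Euler's function, and $\omega(d)$ is the number of primes dividing $d$. For a number field $L\subseteq\Qbar$ we put $\Gal_L:=\Gal(\Qbar/L)$. We write $h$ for the absolute logarithmic Weil height, and normalize the canonical height by $\hat h(P)=h(X(P))+O(1)$. From \S\ref{S:points} to \S\ref{S:cor}, implied constants and the meaning of ``large'' may depend on $f$.

\section{A smoothed Chebotarev estimate}\label{S:Cheb}

The following is our one deep analytic input.

\begin{theorem}[Cureton--Thorner, Liu]\label{T:zerofree}
There is an absolute constant $\theta\in[1/2,1)$ such that, for every number field $L$, the Dedekind zeta function $\zeta_L(s)$ has no zero with $\re s>\theta$.
\end{theorem}

By the main theorem of \cite{Liu}, one may take $\theta=7/8$. As recorded in the introduction of \cite{Liu}, the value $\theta=31/32$ was obtained earlier by Cureton and Thorner. This line of work began with \cite{OAI}, which treats Dirichlet $L$-functions and Hecke $L$-functions over $\QQ(\sqrt{-3})$. We fix such a $\theta$.

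Fix also a smooth function $w\colon(0,\infty)\to[0,1]$ that is supported in $[1/4,2]$ and equals $1$ on $[1/2,1]$. Put $W:=\int_0^\infty w(t)\,dt$.

Let $\Omega$ be a non-empty finite set with a continuous action of $\Gal_\QQ$. If the action is unramified at $p$, we write $\Fix_\Omega(p)$ for the number of elements fixed by a Frobenius element at $p$.

\begin{proposition}\label{P:Cheb}
Suppose that the action on $\Omega$ has $\nu$ orbits and is unramified at all primes not dividing the positive integer $M$. Then for $x\ge2$,
\[
\sum_{p\nmid M}\Fix_\Omega(p)\,w(p/x)\log p=\nu Wx+O\big(|\Omega|\,x^\theta\log(2M)\log(2|\Omega|)\big),
\]
with an absolute implied constant.
\end{proposition}

We prove this in \S\ref{S:smooth}. Only Dedekind zeta functions occur, so Artin's holomorphy conjecture is not needed.

\section{Points with integral $X$-coordinate}\label{S:points}

For each integer $j$, fix a square root of $f(j)$ and put $P_j:=(j,\sqrt{f(j)})\in E(\Qbar)$. If $f(j)\ne0$, let $\chi_j\colon\Gal_\QQ\to\{\pm1\}$ be the character with $\sigma P_j=\chi_j(\sigma)P_j$.

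\subsection{Admissible sets}

Call $j$ \emph{exceptional} if $P_j$ is a torsion point, or if $P_j=\phi(P')$ for an isogeny $\phi\colon E'\to E$ over $\QQ$ of degree at least $3$ and a point $P'\in E'(\Qbar)$ with $\sigma P'=\pm P'$ for all $\sigma\in\Gal_\QQ$.

\begin{lemma}\label{L:exceptional}
For $y\ge2$, there are $O(y^{2/3}\log y)$ exceptional integers in $[1,y]$.
\end{lemma}

\begin{proof}
We have $\hat h(P_j)=\log j+O(1)$, so $P_j$ is torsion for only finitely many $j$. Suppose that $P_j=\phi(P')$ has infinite order, with $\phi$ and $P'$ as in the definition. There are finitely many possibilities for $E'$ up to isomorphism over $\QQ$ \cite[Corollary~IX.6.2]{Silverman}, and we fix a Weierstrass model of each.

The coordinate $X(P')$ is rational, and $\hat h(P_j)=\deg\phi\cdot\hat h(P')$. Hence $h(X(P'))\le\frac13\log y+O(1)$, which leaves $O(y^{2/3})$ choices for $P'$. Northcott's theorem gives $\hat h(P')\gg1$, so $\deg\phi\ll\log y$. The degree is a positive definite quadratic form on a lattice of rank at most $2$, so there are $O(\log y)$ choices for $\phi$.
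\end{proof}

Write $f=g_1\cdots g_\kappa$ with each $g_a\in\ZZ[X]$ monic and irreducible. A set $J=\{j_1,\dots,j_n\}$ of integers in $[1,y]$, listed in some order, is \emph{admissible} if no element is exceptional and each $j_i$ comes with a set $Q_{j_i}=\{q_1,\dots,q_\kappa\}$ of primes $q_a\le y$ such that
\begin{itemize}
\item $q_a$ divides $g_a(j_i)$ exactly once, and
\item $q_a$ does not divide $\Delta f(j_1)\cdots f(j_{i-1})$.
\end{itemize}
The sets $Q_j$ are then pairwise disjoint. Since $q_a\nmid\Delta$, the prime $q_a$ divides $f(j_i)$ exactly once. So $\chi_{j_i}$ is ramified at $q_a$ while $\chi_{j_1},\dots,\chi_{j_{i-1}}$ are not. In particular, the characters $\chi_j$ with $j\in J$ are distinct.

\begin{lemma}\label{L:admissible}
For large $y$, there is an admissible set $J\subseteq[1,y]$ with $|J|\gg y^{1/\kappa}/\log y$.
\end{lemma}

\begin{proof}
Put $T:=(y/4)^{1/\kappa}$. Let $\calQ$ be the set of primes $q\in(T/2,T]$ with $q\nmid\Delta$ such that $f$ splits into linear factors modulo $q$. The Chebotarev density theorem for the splitting field of $f$ gives $|\calQ|\gg T/\log y$. A non-zero value $f(j)$ with $1\le j\le y$ is $O(y^3)$, so at most $10$ primes of $\calQ$ divide it.

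Suppose that $j_1,\dots,j_{i-1}$ have been chosen and that $i\le|\calQ|/20$. At least half of the primes in $\calQ$ do not divide $f(j_1)\cdots f(j_{i-1})$. Take distinct such primes $q_1,\dots,q_\kappa$ and let $Q\le y/4$ be their product. By the Chinese remainder theorem, some $j_0\in[1,Q]$ satisfies $q_a\mid g_a(j_0)$ for all $a$. We have $q_a\nmid g_a'(j_0)$ and
\[
g_a(j_0+tQ)\equiv g_a(j_0)+tQ\,g_a'(j_0)\pmod{q_a^2}.
\]
So for each $a$, the left side is divisible by $q_a^2$ for at most one $t\in\{0,1,2,3\}$. As $\kappa\le3$, some $j=j_0+tQ\le y$ has each $g_a(j)$ divisible by $q_a$ exactly once.

There are $\gg y/(\log y)^3$ tuples $(q_1,\dots,q_\kappa)$, and each $j$ arises from at most $10^3$ of them. By Lemma~\ref{L:exceptional}, one of the resulting integers is not exceptional, and we take it as $j_i$.
\end{proof}

\subsection{Division points}

Fix an admissible set $J\subseteq[1,y]$. For a squarefree $d\ge1$ and $j\in J$, define
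\[
J(d):=\{j\in J:\text{no prime of $Q_j$ divides $d$}\},\qquad
V_j(d):=\{R\in E(\Qbar): dR=\pm P_j\}.
\]
The set $V_j(d)$ has $2d^2$ elements and is stable under $\Gal_\QQ$. The field $\QQ(E[2d],V_j(d))$ is unramified at the primes not dividing $\Delta\,d\,f(j)$; see \cite[\S VII.4 and \S VIII.1]{Silverman}.

We will use the halving criterion \cite[Theorem~4.2]{Knapp}. If $F$ is a field of characteristic not dividing $\Delta$ in which $f$ has roots $e_1,e_2,e_3$, then an affine point $P\in E(F)$ lies in $2E(F)$ if and only if each $X(P)-e_i$ is a square in $F$.

\begin{proposition}\label{P:Kummer}
For squarefree $d$ and $S\subseteq J(d)$, the group $\Gal_{\QQ(E[d])}$ acts transitively on $\prod_{j\in S}V_j(d)$.
\end{proposition}

\begin{proof}
Take $j\in S$. Let $L$ be the field generated by $E[2d]$ and the sets $V_i(d)$, where $i\in S$ precedes $j$ in the ordering of $J$. By induction, it is enough to show that $\Gal_L$ is transitive on $V_j(d)$. The extension $L/\QQ$ is Galois, contains the roots $e_1,e_2,e_3$ of $f$, and is unramified at the primes of $Q_j$.

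Consider a prime of $L$ above $q_a\in Q_j$. Exactly one of the numbers $j-e_1$, $j-e_2$, $j-e_3$ has valuation $1$ there, the other two are units, and the distinguished root is a root of $g_a$. By conjugating the prime, we can make any root of $g_a$ the distinguished one. The three numbers $j-e_i$ are therefore independent in $L^\times/(L^\times)^2$. In particular, $L':=L(\sqrt{f(j)})$ is quadratic over $L$, so some element of $\Gal_L$ sends $P_j$ to $-P_j$.

It remains to show that the homomorphism
\[
\Gal_{L'}\to E[d],\qquad \sigma\mapsto\sigma R-R,
\]
is surjective, where $dR=P_j$. As $d$ is squarefree, this may be checked one prime at a time. Fix $\ell\mid d$, put $R':=(d/\ell)R$, and let $N\subseteq E[\ell]$ be the image of $\sigma\mapsto\sigma R'-R'$. We must show that $N=E[\ell]$.

Let $\ell=2$. By the halving criterion, $L'(R')$ contains the three square roots $\sqrt{j-e_i}$, so it has degree at least $8$ over $L$. Hence $|N|=[L'(R'):L']\ge4$.

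Now let $\ell$ be odd, and suppose that $N\ne E[\ell]$. For $\gamma\in\Gal_\QQ$ and $\sigma\in\Gal_{L'}$ we have
\[
\gamma\sigma\gamma^{-1}R'-R'=\chi_j(\gamma)\,\gamma(\sigma R'-R'),
\]
so $N$ is stable under $\Gal_\QQ$. Multiplication by $\ell$ thus factors over $\QQ$ as
\[
E\xrightarrow{\ \pi\ }E':=E/N\xrightarrow{\ \phi\ }E,
\]
where $\deg\phi$ is odd and at least $3$. The point $U:=\pi(R')$ lies in $E'(L')$, the group $\ker\phi=\pi(E[\ell])$ lies in $E'(L)$, and $\phi^{-1}(P_j)=U+\ker\phi$.

Let $\tau$ generate $\Gal(L'/L)$. This subgroup of $\Gal(L'/\QQ)$ is normal of order $2$, so $\tau$ is central. The map $-\tau$ preserves $\phi^{-1}(P_j)$ and sends $U+T$ to $-\tau U-T$ for $T\in\ker\phi$. Since $\ker\phi$ has odd order, it has a unique fixed point $P'$ in $\phi^{-1}(P_j)$. For each $\gamma\in\Gal_\QQ$, the point $\chi_j(\gamma)\gamma P'$ also lies in $\phi^{-1}(P_j)$ and is fixed by $-\tau$. Hence $\gamma P'=\pm P'$. This makes $j$ exceptional, which is a contradiction.
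\end{proof}

Let $\Lambda_d$ be the set of surjective homomorphisms $\lambda\colon E[d]\to\ZZ/d\ZZ$. The group $\Gal_\QQ$ acts on it by $\gamma\lambda:=\lambda\circ\gamma^{-1}$. Let $\nu(d)$ be the number of orbits.

\begin{lemma}\label{L:orbits}
For squarefree $d$, we have $\nu(d)\ll3^{\omega(d)}$.
\end{lemma}

\begin{proof}
If $E$ has no complex multiplication, the image of $\Gal_\QQ$ in $\GL_2(\ZZ/d\ZZ)$ has bounded index by Serre's open image theorem \cite{Serre72}. As $\GL_2(\ZZ/d\ZZ)$ is transitive on $\Lambda_d$, we get $\nu(d)\ll1$.

Suppose that $E$ has geometric endomorphism ring $\mathcal O=\ZZ[\beta]\ne\ZZ$. The image of $\Gal_\QQ$ then contains a subgroup of bounded index in $\prod_{\ell\mid d}(\mathcal O/\ell\mathcal O)^\times$; see \cite[\S4.5]{Serre72}. The element $\beta$ does not act on $E[\ell]$ as an integer $a$, since $(\beta-a)/\ell\notin\mathcal O$. So the dual of $E[\ell]$ is free of rank one over $\mathcal O/\ell\mathcal O$. This ring is $\FF_{\ell^2}$, $\FF_\ell[t]/(t^2)$ or $\FF_\ell\times\FF_\ell$, and its unit group has $1$, $2$ or $3$ orbits on the non-zero elements.
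\end{proof}

\subsection{Subgroups with small reduction}

\begin{lemma}\label{L:height}
Let $S\subseteq J$ have $t\ge1$ elements and let $H\ge1$. Consider the primes $p\nmid\Delta\prod_{j\in S}f(j)$ such that each $j\in S$ is the $X$-coordinate of a point of $E(\FF_p)$, and these points generate a group of order at most $H$. The number of such primes is $O_t(H^{1+2/t}\log 2y)$.
\end{lemma}

\begin{proof}
The points $P_j$ with $j\in S$ are non-zero eigenvectors in $E(\Qbar)\otimes\QQ$ for distinct characters, so they are linearly independent. Let $K$ be the field that they generate, and put $A:=\lfloor H^{1/t}\rfloor$.

Take $p$ as in the statement and a prime $\p$ of $K$ above it. Since $(A+1)^t>H$, the pigeonhole principle gives a non-zero $\mathbf a\in\ZZ^S$ with all $|a_j|\le A$ such that $P_{\mathbf a}:=\sum_j a_jP_j$ reduces to $0$ modulo $\p$. As $P_{\mathbf a}\ne0$, the number $X(P_{\mathbf a})$ has negative valuation at $\p$. For a given $\mathbf a$, the number of such $\p$ is
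\[
\ll[K:\QQ]\,h(X(P_{\mathbf a}))\ll_t A^2\log 2y,
\]
because $\hat h^{1/2}$ satisfies the triangle inequality. There are $O_t(H)$ vectors $\mathbf a$.
\end{proof}

\section{Equidistribution in cyclic quotients}\label{S:equi}

In this section, $y$ is a large integer with $y\le(\log x)^4$, the set $J\subseteq[1,y]$ is admissible, and $d\le x^{1/2}$ is squarefree. Then $x$ is also large, and no prime $p\ge x/4$ divides
\[
M:=\Delta\,d\prod_{j\in J}|f(j)|.
\]

Let $\Psi_d(p)$ be the set of surjective homomorphisms $E(\FF_p)\to\ZZ/d\ZZ$. For $j\in J$, $e\mid d$ and $\psi\in\Psi_d(p)$, define
\[
I_{j,e}(p,\psi):=\begin{cases}1&\text{if some $P\in E(\FF_p)$ has $X(P)=j$ and $\psi(P)\equiv0\bmod e$,}\\0&\text{otherwise.}\end{cases}
\]
The point $P$ is unique up to sign, so $I_{j,e}I_{j,e'}=I_{j,\lcm(e,e')}$. For a polynomial $F$ in the $I_{j,e}$ with real coefficients, let $\|F\|$ be the sum of the absolute values of its coefficients, and put
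\[
\langle F\rangle_d:=\sum_p w(p/x)\log p\sum_{\psi\in\Psi_d(p)}F(p,\psi).
\]

We compare this sum with a random model. For $j\in J$, let $(\epsilon_j,a_j)$ be independent and uniformly distributed in $\{\pm1\}\times\ZZ/d\ZZ$. Interpret $I_{j,e}$ as the indicator of the event that $\epsilon_j=1$ and $a_j\equiv0\bmod e$, which has probability $1/(2e)$. Write $\EE F$ for the expectation of $F$.

\begin{proposition}\label{P:model}
If $F$ involves only indices $j\in J(d)$, then
\[
\langle F\rangle_d=\nu(d)\,Wx\,\EE F+O\big(\|F\|\,d^2x^\theta(\log x)^{10}\big).
\]
\end{proposition}

\begin{proof}
The rule $I_{j,e}I_{j,e'}=I_{j,\lcm(e,e')}$ also holds in the model. So we may assume that $F=\prod_{j\in S}I_{j,e_j}$ with $S\subseteq J(d)$. Then $\EE F=1/D$, where $D:=\prod_{j\in S}2e_j$.

For $\lambda\in\Lambda_d$, put $A_j(\lambda):=\{T\in E[d]:\lambda(T)\equiv0\bmod e_j\}$. This group acts freely on $V_j(d)$ by translation, and the quotient has $2e_j$ elements. Define
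\[
\Omega:=\bigsqcup_{\lambda\in\Lambda_d}\ \prod_{j\in S}V_j(d)/A_j(\lambda).
\]
Since $\gamma A_j(\lambda)=A_j(\gamma\lambda)$, the group $\Gal_\QQ$ acts on $\Omega$ compatibly with the projection to $\Lambda_d$. The action is unramified outside $M$, and $|\Omega|\le d^2D$. By Proposition~\ref{P:Kummer}, the stabilizer of $\lambda$ is transitive on the fibre above $\lambda$. So $\Omega$ has $\nu(d)$ orbits.

We now count fixed points. Take $p\nmid M$, a prime of $\Qbar$ above $p$, and a Frobenius element $\sigma$ for it. Identify $E[d]$ with its reduction. There is a homomorphism
\[
E(\FF_p)/dE(\FF_p)\to E[d]/(\sigma-1)E[d],\qquad P\mapsto\sigma R-R,
\]
where $R\in E(\overline{\FF}_p)$ satisfies $dR=P$. It is injective, because $\sigma R-R=\sigma T-T$ with $T\in E[d]$ implies $R-T\in E(\FF_p)$. Both groups have order $|E(\FF_p)[d]|$, so it is an isomorphism. The formula $\psi(P)=\lambda(\sigma R-R)$ therefore gives a bijection between the $\lambda\in\Lambda_d$ fixed by $\sigma$ and the $\psi\in\Psi_d(p)$.

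Let $\lambda$ and $\psi$ correspond in this way, and take $j\in S$. If $f(j)$ is not a square modulo $p$, then $\sigma P_j=-P_j\neq P_j$, and $\sigma$ fixes no element of $V_j(d)/A_j(\lambda)$. Otherwise $P_j$ reduces to a point $\bar P_j\in E(\FF_p)$, and $\lambda(\sigma R-R)=\pm\psi(\bar P_j)$ for every $R\in V_j(d)$. In that case $\sigma$ fixes all $2e_j$ elements if $\psi(\bar P_j)\equiv0\bmod e_j$, and none otherwise. Hence
\[
\Fix_\Omega(p)=D\sum_{\psi\in\Psi_d(p)}F(p,\psi).
\]
Both $\log(2M)$ and $\log(2|\Omega|)$ are $O((\log x)^5)$. Apply Proposition~\ref{P:Cheb} and divide by $D$.
\end{proof}

The values $I_{j,e}(p,\psi)$ do not change when $\psi$ is multiplied by one of the $\varphi(d)$ units of $\ZZ/d\ZZ$. Combining this with Lemma~\ref{L:orbits} gives the form of Proposition~\ref{P:model} that we will use.

\begin{corollary}\label{C:count}
Suppose that $F$ involves only indices $j\in J(d)$ and takes only non-negative values. The number of primes $p\in(x/2,x]$ with $F(p,\psi)\ge1$ for some $\psi\in\Psi_d(p)$ is
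\[
\ll\frac{3^{\omega(d)}}{\varphi(d)}\,\EE F\cdot\frac{x}{\log x}+\|F\|\,d^2x^\theta(\log x)^{10}.
\]
\end{corollary}

\section{Proof of Theorem~\ref{T:upper}}\label{S:upper}

We need lower bound sieve weights. By the fundamental lemma of the sieve \cite[Lemma~6.3]{IK}, there is an absolute constant $u\ge1$ with the following property. If $z\ge2$ and $d$ is a squarefree integer with no prime factor greater than $z$, then there are real numbers $\mu_e\in[-1,1]$ for $e\mid d$, vanishing for $e>z^u$, such that
\begin{equation}\label{E:sieve}
\sum_{e\mid d'}\mu_e\le0\quad\text{whenever } 1<d'\mid d,\qquad\text{and}\qquad
\sum_{e\mid d}\frac{\mu_e}{e}\ge\frac12\prod_{\ell\mid d}\Big(1-\frac1\ell\Big).
\end{equation}
Define the absolute constants
\[
\eta:=\frac{1-\theta}{10},\qquad G:=\Big\lfloor\frac2\eta\Big\rfloor+1,\qquad c:=\min\Big\{\frac{\eta}{4u+2},\frac1{2G}\Big\}.
\]
Both parts of the theorem will follow from one estimate.

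\begin{proposition}\label{P:main}
Let $y$ be a large integer with $y\le(\log x)^4$, and let $J\subseteq[1,y]$ be admissible. Let $k$ and $b$ be integers with
\begin{equation}\label{E:params}
y^{1/5}\le k\le c\,\frac{\log x}{\log y},\qquad b\ge(\log y)^7,\qquad 3kb\le|J|.
\end{equation}
Then the number of primes $p\in(x/2,x]$ with $r^*(E,p)>y$ is
\[
\ll b^{-ck}\frac{x}{\log x}+x^{1-\eta/3}.
\]
\end{proposition}

We prove this in \S\S\ref{SS:types}--\ref{SS:large}. Put $z:=y^2$, and call a squarefree integer \emph{smooth} if it has no prime factor greater than $z$. From \eqref{E:params} we have $k,b\le y$ and
\begin{equation}\label{E:small}
y^{(4u+2)k}\le x^\eta.
\end{equation}

We will apply Corollary~\ref{C:count} to three families of pairs $(d,F)$. In each family, $d\le x^{2\eta}$ and the sum of the norms $\|F\|$ is at most $x^{3\eta}$. The error terms therefore contribute
\begin{equation}\label{E:errors}
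\ll x^{\theta+7\eta}(\log x)^{10}\ll x^{1-\eta}
\end{equation}
in total.

\subsection{Four types of primes}\label{SS:types}

Choose $3k$ disjoint subsets of $J$ with $b$ elements each, and call them \emph{blocks}. Given $\psi\in\Psi_d(p)$, say that a block $\calB$ \emph{fails} if there is no $P\in E(\FF_p)$ with $X(P)\in\calB$ and $\gcd(\psi(P),d)=1$. Put $n:=\lceil k/G\rceil$.

\begin{lemma}\label{L:types}
Every prime $p\in(x/2,x]$ with $r^*(E,p)>y$ is of at least one of the following types.
\begin{enumerate}
\item[(I)] The set $\Psi_d(p)$ is non-empty for some smooth $d$ with $\omega(d)=k$.
\item[(II)] For some smooth $d$ with $\omega(d)<k$ and some $\psi\in\Psi_d(p)$, at least $k$ of the blocks contained in $J(d)$ fail.
\item[(III)] There are a set $S\subseteq J$ of size $n$ and primes $\ell_j>z$ for $j\in S$, not necessarily distinct, such that $d:=\lcm(\ell_j:j\in S)\le x^{2\eta}$ and $\prod_{j\in S}I_{j,\ell_j}(p,\psi)=1$ for some $\psi\in\Psi_d(p)$.
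\item[(IV)] Some $n$ elements of $J$ are $X$-coordinates of points of $E(\FF_p)$ that generate a group of order at most $3x^{1-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a surjection $\psi\colon E(\FF_p)\to\ZZ/m\ZZ$ that sends no point with $X$-coordinate in $J$ to a generator. Replacing $m$ by its radical, we may assume that it is squarefree. Hasse's bound gives $m\le|E(\FF_p)|\le3x$.

Let $d_0$ be the largest smooth divisor of $m$. Suppose that $p$ is not of type (I) or (II). Then $\omega(d_0)<k$. Since the sets $Q_j$ are disjoint, more than $2k$ blocks are contained in $J(d_0)$, and fewer than $k$ of these fail for $\psi\bmod d_0$. So there are $k$ points $P$, with distinct $X$-coordinates in $J$, for which $\psi(P)$ is coprime to $d_0$. For each of them, $\psi(P)$ has a prime factor in common with $m/d_0$.

We now factor $m/d_0$. Each prime divisor greater than $x^\eta$ forms a factor by itself. The other prime divisors are multiplied together one at a time, and a new factor is begun whenever the product exceeds $x^\eta$. All factors except possibly one exceed $x^\eta$, and $m\le x^2$, so there are at most $G$ factors. Each of them is either at most $x^{2\eta}$ or a prime greater than $x^\eta$.

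Some factor $m'$ has a prime in common with $\psi(P)$ for at least $n$ of our $k$ points. If $m'\le x^{2\eta}$, then $p$ is of type (III). Otherwise these points lie in the kernel of $\psi\bmod m'$, and $p$ is of type (IV).
\end{proof}

\subsection{Small primes}

\begin{lemma}\label{L:I}
The number of primes of type \textup{(I)} is $\ll y^{-k/6}x/\log x+x^{1-\eta}$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{C:count} with $F=1$ to each smooth $d$ with $\omega(d)=k$. We have $d\le y^{2k}\le x^\eta$ by \eqref{E:small}, so \eqref{E:errors} applies. Since $k\ge y^{1/5}$ and $y$ is large,
\[
\sum_d\frac{3^{\omega(d)}}{\varphi(d)}\le\frac1{k!}\Big(\sum_{\ell\le z}\frac3{\ell-1}\Big)^k\le\Big(\frac{O(\log\log y)}{k}\Big)^k\le y^{-k/6}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:II}
The number of primes of type \textup{(II)} is $\ll b^{-k/5}x/\log x+x^{1-\eta}$.
\end{lemma}

\begin{proof}
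Fix a smooth $d$ with $\omega(d)<k$, so that $d\le x^\eta$. With weights $\mu_e$ as in \eqref{E:sieve}, define
\[
Z_j:=\sum_{e\mid d}\mu_eI_{j,e},\qquad\rho:=\EE Z_j=\sum_{e\mid d}\frac{\mu_e}{2e}.
\]
Mertens' theorem gives $\rho\gg1/\log y$ and
\[
\EE Z_j^2\le\sum_{e,e'\mid d}\frac1{\lcm(e,e')}=\prod_{\ell\mid d}\Big(1+\frac3\ell\Big)\ll(\log y)^3.
\]
For a block $\calB\subseteq J(d)$, put
\[
F_\calB:=\Big(1-\frac1{\rho b}\sum_{j\in\calB}Z_j\Big)^2.
\]
If $\calB$ fails, then $Z_j(p,\psi)\le0$ for all $j\in\calB$ by \eqref{E:sieve}, and so $F_\calB(p,\psi)\ge1$. In the model the $Z_j$ are independent. Using $b\ge(\log y)^7$, we find for large $y$ that
\[
\EE F_\calB\le\frac{\EE Z_j^2}{\rho^2b}\le\frac{O((\log y)^5)}{b}\le b^{-1/4},\qquad
\|F_\calB\|\le\Big(1+\frac{z^u}{\rho}\Big)^2\le y^{4u+1}.
\]

Now apply Corollary~\ref{C:count} to $F=F_{\calB_1}\cdots F_{\calB_k}$, for each $d$ and each of the at most $8^k$ sets of $k$ blocks contained in $J(d)$. By \eqref{E:small}, the sum of the norms is at most $x^\eta\cdot 8^ky^{(4u+1)k}\le x^{2\eta}$, so \eqref{E:errors} applies. The blocks are disjoint, so $\EE F\le b^{-k/4}$. The main terms add up to $x/\log x$ times at most
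\[
8^kb^{-k/4}\prod_{\ell\le z}\Big(1+\frac3{\ell-1}\Big)\ll8^kb^{-k/4}(\log y)^3\le b^{-k/5}.\qedhere
\]
\end{proof}

\subsection{Medium and large primes}\label{SS:large}

\begin{lemma}\label{L:III}
The number of primes of type \textup{(III)} is $\ll y^{-n/2}x/\log x+x^{1-\eta}$.
\end{lemma}

\begin{proof}
Take $S$, $(\ell_j)$ and $d$ as in (III). The primes in the sets $Q_j$ are at most $y<z$, so $J(d)=J$. We apply Corollary~\ref{C:count} to $F=\prod_{j\in S}I_{j,\ell_j}$, which has $\|F\|=1$ and $\EE F\le\prod_j\ell_j^{-1}$.

There are at most $y^n$ choices of $S$ and $x^{2\eta}$ choices of $d$. Since $\omega(d)\le n$, there are then at most $n^n\le y^n$ choices of $(\ell_j)$. By \eqref{E:small} this makes at most $x^{3\eta}$ choices in all, so \eqref{E:errors} applies.

To sum the main terms, partition $S$ according to the value of $\ell_j$. A part with $a$ elements contributes a factor of at most
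\[
\sum_{\ell>z}\frac{3}{(\ell-1)\ell^a}\le\frac3{z^a}.
\]
There are at most $n^n$ partitions of $S$, and at most $\binom yn\le(3y/n)^n$ sets $S$. So the main terms add up to $x/\log x$ times at most $(9y/z)^n=(9/y)^n\le y^{-n/2}$.
\end{proof}

\begin{lemma}\label{L:IV}
The number of primes of type \textup{(IV)} is $\ll x^{1-\eta/3}$.
\end{lemma}

\begin{proof}
Put $t:=\lceil4/\eta\rceil$. As $y$ is large, $n\ge y^{1/5}/G\ge t$. Apply Lemma~\ref{L:height} with $H=3x^{1-\eta}$ to each $t$-element subset of $J$. Since $y\le(\log x)^4$, the total is
\[
\ll y^t\,x^{(1-\eta)(1+\eta/2)}\log y\ll x^{1-\eta/3}.\qedhere
\]
\end{proof}

We have $b\le y$, $n/2\ge k/(2G)\ge ck$ and $c\le1/6$. Proposition~\ref{P:main} therefore follows from Lemmas~\ref{L:types}--\ref{L:IV}.

\subsection{Choice of parameters}

Take $J$ from Lemma~\ref{L:admissible}. Suppose that the hypotheses of Proposition~\ref{P:main} hold with $\sqrt x$ in place of $x$. They then hold for every $x/2^i\ge\sqrt x$. Summing over these, and counting the primes up to $\sqrt x$ trivially, we obtain
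\begin{equation}\label{E:total}
N_E^*(x,y)\ll b^{-ck}\frac{x}{\log x}+x^{1-\eta/3}.
\end{equation}

We first prove (i). The claim is trivial for bounded $y$, so assume that $y$ is large. Take
\[
k:=\big\lceil y^{1/\kappa}/(\log y)^9\big\rceil,\qquad b:=\big\lceil(\log y)^7\big\rceil.
\]
Then $3kb\ll y^{1/\kappa}/(\log y)^2$, so $3kb\le|J|$. The other hypotheses follow from $\kappa\le3$ and $y^{1/\kappa}\le\log x$. For large $y$ we have $b^{-ck}\le\exp(-k)$ and $k\le(\eta/6)\log x$. Both terms of \eqref{E:total} are thus $\ll\exp(-k)\,x/\log x$, which proves (i).

For (ii), we may assume that $\varepsilon\le1/2$ and that $x$ is large in terms of $\varepsilon$. Take
\[
y:=\big\lfloor(\log x)^{\kappa+\varepsilon}\big\rfloor,\qquad
k:=\Big\lfloor\frac{c\log x}{2\log y}\Big\rfloor,\qquad
b:=\big\lceil(\log x)^{\varepsilon/4}\big\rceil.
\]
We have $y\le(\log x)^{7/2}$ and $|J|\gg(\log x)^{1+\varepsilon/3}/\log\log x$, so the hypotheses hold again. Also $k\ge c\log x/(8\log\log x)$, and hence $b^{-ck}\le x^{-c^2\varepsilon/32}$. Now \eqref{E:total} gives (ii) with $\delta=\min\{c^2\varepsilon/32,\ \eta/3\}$. \qed

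\section{Proof of Theorem~\ref{T:lower}}\label{S:lower}

As in \cite{JW}, we force all the points with small $X$-coordinate to be divisible by $2$. Put $c_0:=(1-\theta)/(2\log8)$, so that $8^y\le x^{(1-\theta)/2}$. Let $L$ be the field generated by the roots $e_1,e_2,e_3$ of $f$ and by all $\sqrt{j-e_i}$ with $0\le j\le y$. It is Galois over $\QQ$ of degree at most $6\cdot8^{y+1}$. It is unramified outside the product $M$ of $\Delta$ and the non-zero values $|f(j)|$ with $0\le j\le y$.

Apply Proposition~\ref{P:Cheb} to $\Omega=\Gal(L/\QQ)$, with $x/2$ in place of $x$, and divide by $[L:\QQ]$. We get
\[
\sum_{\substack{p\nmid M\\ p\text{ splits completely in }L}}w(2p/x)\log p=\frac{Wx}{2[L:\QQ]}+O\big(x^\theta(\log x)^3\big).
\]
For large $x$ the error is at most half of the main term. So $\gg8^{-y}x/\log x$ primes $p\le x$ with $p\nmid M$ split completely in $L$.

Take such a prime. The exponent $m_2$ of $E(\FF_p)$ is even. By the halving criterion, every point with $X$-coordinate in $\{0,\dots,y\}$ lies in $2E(\FF_p)$ and is therefore killed by $m_2/2$. Hence $r(E,p)>y$. \qed

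\section{Proof of Corollary~\ref{C:main}}\label{S:cor}

By Theorem~\ref{T:upper}(i), the upper density of the primes with $r^*(E,p)>y$ tends to $0$ as $y\to\infty$. If $g(p)\to\infty$, it follows that $r^*(E,p)\le g(p)$ on a set of density one. By Theorem~\ref{T:lower}, the primes with $r(E,p)>y$ have positive lower density for every fixed $y$. This proves (i).

For large $x$ and $p>\sqrt x$ we have $(\log p)^{\kappa+\varepsilon}\ge(\log x)^{\kappa+\varepsilon/2}$. So (ii) follows from Theorem~\ref{T:upper}(ii).

For (iii), let $\delta\le1$ be given by Theorem~\ref{T:upper}(ii) with $\varepsilon=1/2$, and put $\alpha:=\delta/2$. Let $y_1:=\lfloor(\log x)^\kappa\rfloor$ and $y_2:=(\log x)^{\kappa+1/2}$. Splitting the primes according to whether $r^*(E,p)$ is at most $y_1$, lies in $(y_1,y_2]$, or exceeds $y_2$, we find that
\[
\sum_{p\le x,\,p\nmid\Delta}r^*(E,p)^\alpha\le\sum_{0\le y<y_1}N_E^*(x,y)+y_2\,N_E^*(x,y_1)+x^\alpha N_E^*(x,y_2).
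\]
Each of the three terms is $O(x/\log x)$ by Theorem~\ref{T:upper}. \qed

\section{Proof of Proposition~\ref{P:Cheb}}\label{S:smooth}

Both $\Fix_\Omega(p)$ and $\nu$ are additive over orbits, so we may assume that $\Omega$ is the set of embeddings of a number field $L$ into $\Qbar$. Let $n_L=|\Omega|$ be its degree and $d_L$ the absolute value of its discriminant. For $p\nmid M$, the number $\Fix_\Omega(p)$ counts the prime ideals of $L$ of norm $p$. By \cite[Proposition~$4'$]{Serre81}, we have $\log d_L\le n_L\log M+n_L\,\omega(M)\log n_L$. Hence
\[
\mathcal L:=\log d_L+n_L\log(2M)\ll n_L\log(2M)\log(2n_L),
\]
and it suffices to obtain the error term $O(\mathcal Lx^\theta)$.

The Mellin transform $\widehat w(s):=\int_0^\infty w(t)t^{s-1}\,dt$ is entire, decays faster than any power of $|s|$ in vertical strips, and satisfies $\widehat w(1)=W$. Mellin inversion gives
\[
\Theta(x):=\sum_{\p}\sum_{a\ge1}w(N\p^a/x)\log N\p=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_L'}{\zeta_L}(s)\,\widehat w(s)\,x^s\,ds,
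\]
where $\p$ runs over the prime ideals of $L$. We use two standard estimates from \cite[\S\S5--6]{LO}. For real $t$, the number of non-trivial zeros $\varrho$ of $\zeta_L$ with $|\operatorname{Im}\varrho-t|\le1$ is $O(\log d_L+n_L\log(|t|+2))$, and $(\zeta_L'/\zeta_L)(-1/2+it)$ satisfies the same bound.

Move the line of integration to $\re s=-1/2$. We cross the pole at $s=1$, the non-trivial zeros, and a zero of order less than $n_L$ at $s=0$. The last of these and the new integral contribute $O(\mathcal L)$, so
\[
\Theta(x)=Wx-\sum_\varrho\widehat w(\varrho)\,x^\varrho+O(\mathcal L).
\]
By Theorem~\ref{T:zerofree}, every zero has $\re\varrho\le\theta$. The sum over zeros is therefore
\[
\ll x^\theta\sum_{t\in\ZZ}\frac{\log d_L+n_L\log(|t|+2)}{(1+|t|)^2}\ll\mathcal Lx^\theta.
\]

It remains to remove the unwanted terms of $\Theta(x)$. For each rational prime $p$ we have $\sum_{\p\mid p}\log N\p\le n_L\log p$, and for each $\p$ at most four powers $N\p^a$ lie in $[x/4,2x]$. If such a power is not a prime number, then $p\le\sqrt{2x}$. These terms contribute $O(n_L\sqrt x)$, and the terms with $p\mid M$ contribute $O(n_L\log M)$. Both amounts are $O(\mathcal Lx^\theta)$, and what is left is the sum in the proposition. \qed

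\begin{thebibliography}{AGM10}

\bibitem[AGM10]{AGM} A.~Akbary, D.~Ghioca and V.~K. Murty, \emph{Reductions of points on elliptic curves}, Math. Ann. \textbf{347} (2010), 365--394.

\bibitem[BE68]{BE} D.~A. Burgess and P.~D.~T.~A. Elliott, \emph{The average of the least primitive root}, Mathematika \textbf{15} (1968), 39--50.

\bibitem[DZ94]{DZ} R.~Dvornicich and U.~Zannier, \emph{Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 421--443.

\bibitem[GM84]{GM84} R.~Gupta and M.~R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

\bibitem[GM86]{GM86} R.~Gupta and M.~R. Murty, \emph{Primitive points on elliptic curves}, Compositio Math. \textbf{58} (1986), 13--44.

\bibitem[HB86]{HB} D.~R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford (2) \textbf{37} (1986), 27--38.

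\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Amer. Math. Soc., 2004.

\bibitem[JW21]{JW} S.~Jin and L.~C. Washington, \emph{An elliptic curve analogue of Pillai's lower bound on primitive roots}, arXiv:2104.13256 (2021).

\bibitem[Kna92]{Knapp} A.~W. Knapp, \emph{Elliptic curves}, Mathematical Notes, vol.~40, Princeton Univ. Press, 1992.

\bibitem[KS00]{KS} D.~R. Kohel and I.~E. Shparlinski, \emph{On exponential sums and group generators for elliptic curves over finite fields}, Algorithmic number theory (Leiden, 2000), Lecture Notes in Comput. Sci., vol.~1838, Springer, 2000, 395--404.

\bibitem[LO77]{LO} J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic number fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem[LT77]{LT} S.~Lang and H.~Trotter, \emph{Primitive points on elliptic curves}, Bull. Amer. Math. Soc. \textbf{83} (1977), 289--292.

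\bibitem[Liu26]{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835 (2026).

\bibitem[MMS88]{MMS} M.~R. Murty, V.~K. Murty and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem[Ope26]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\re s>7/8$}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[Ser72]{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser81]{Serre81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{54} (1981), 323--401.

\bibitem[Sil09]{Silverman} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math., vol.~106, Springer, 2009.

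\bibitem[Zyw15]{Zywina} D.~Zywina, \emph{Bounds for the Lang-Trotter conjectures}, Contemp. Math., vol.~655, Amer. Math. Soc., 2015, 235--256.

\end{thebibliography}

\end{document}
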